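\documentclass[letter,twocolumn]{jpsj3}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rW}{\mathrm{W}}

\title{Optimal Design of Topological $\pi$ Modes in Binary Quantum Walks: Exact Trade-Off among Localization, Gap, and Coin Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abst{
The inverse design of the topological $\pi$-mode of a one-dimensional quantum walk with weak (W) and strong (S) coins is solved exactly.
For the coin angles at which a recent generative-model study reached a localization length $\xi=0.75$, every sequence is shown to be topological, and the global optimum is $\xi=0.701$.
The problem is then solved with a limited number of S coins and a prescribed quasienergy gap.
The least density of S coins compatible with a given gap equals the rotation number of an explicit circle map, and it is attained by balanced sequences.
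In particular, the Fibonacci lattice has the largest gap possible at its composition.
In a finite chain, a balanced bulk capped by one S block is optimal at every depth to within a few coins, and the exact minimizer of the first moment among all $2^N$ sequences is obtained in $O(N^2)$ steps.
}

\begin{document}
\maketitle

The edge states of a topological phase are guaranteed by an invariant of the bulk~\cite{HasanKane2010}, and chiral-symmetric quantum walks support them at the quasienergies $0$ and $\pi$~\cite{Kitagawa2010,Asboth2012}.
Two numbers measure the quality of such a state: the length $\xi$ over which it leaks into the bulk, and the gap that separates it from all other states.
In a uniform walk with a single coin angle, either number fixes the other.

This link is lost when the coin varies from site to site.
The symmetry indices remain well defined~\cite{Cedzich2018}, the protected states are known in product form~\cite{Fuda2018,Matsuzawa2021}, and the edges of Fibonacci walks have been examined in detail~\cite{Iwase2026a}.
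In these works, however, the coin sequence is given in advance.

Recently, Iwase asked which sequence of two coins confines the $\pi$-mode best~\cite{Iwase2026b}.
The periodic and Fibonacci lattices gave $\xi=1.14$ and $1.38$, a generative adversarial network gave $0.85$, and a two-block structure derived from its output gave $0.75$.
That study also raised the economy of strong coins and the possible use of a quasiperiodic bulk.
A search by sampling cannot certify an optimum, and it leaves open how much of the gap is lost when strong coins are moved to the edge.

In this Letter, the design problem is solved analytically.
The unconstrained optimum is found first.
The main result is the largest gap attainable at each density of strong coins, together with the sequences that attain it.
This result then yields the optimal finite chain for a given budget and gap.
All numbers obtained below are evaluations of closed formulas.

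The walk is that of Ref.~\citen{Iwase2026b}, with sites labeled $n=1,\dots,N$.
One step is $U=SC$, where
\begin{gather}
S|n,L\rangle=|n-1,L\rangle,\quad S|n,R\rangle=|n+1,R\rangle,\\
C=\sum_n|n\rangle\langle n|\otimes\begin{pmatrix}c_n&s_n\\-s_n&c_n\end{pmatrix},
\end{gather}
$c_n=\cos\theta_n$, and $s_n=\sin\theta_n$.
The reflecting ends are taken as $S|1,L\rangle=|1,R\rangle$ and $S|N,R\rangle=|N,L\rangle$.
The angles are $\theta_\rW=0.1\pi$ and $\theta_\rS=0.65\pi$.
It is convenient to set
\begin{equation}
\kappa_n=\artanh s_n,\qquad r_n=e^{-2\kappa_n}=\frac{1-s_n}{1+s_n},
\end{equation}
so that $\kappa_\rW\simeq0.3195$, $\kappa_\rS\simeq1.4268$, and $\gamma=\kappa_\rS-\kappa_\rW\simeq1.1073$.
Except where numerical constants enter, the arguments hold for any $0<s_\rW<s_\rS<1$.

Let $P_d$ be the probability of the $\pi$-mode at depth $d=N-n$, with $\xi$ defined by $P_d\propto e^{-2d/\xi}$.
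The objective of Ref.~\citen{Iwase2026b} is to minimize the first moment $\mu_\mathrm{R}=\sum_d dP_d$.
Let $h_n$ be the number of S coins among the first $n$ sites, and let $\Delta_N$ be the distance from $\pi$ to the nearest other quasienergy.
For a budget $m$ and a required gap $\delta$, a sequence is called admissible if $h_N\le m$ and $\Delta_N\ge\delta$.

The mode itself is examined first.
Write $\psi(n)=(L_n,R_n)$ and put $L_0=R_1$, $R_{N+1}=L_N$.
Then $U\psi=\lambda\psi$ reads $\lambda L_{n-1}=c_nL_n+s_nR_n$ and $\lambda R_{n+1}=-s_nL_n+c_nR_n$ for $1\le n\le N$.
For $\lambda=-e^{i\delta}$, that is, at quasienergy $\pi-\delta$, this becomes
\begin{equation}\label{eq:T}
\begin{pmatrix}L_n\\R_{n+1}\end{pmatrix}
=-\frac1{c_n}\begin{pmatrix}e^{i\delta}&s_n\\s_n&e^{-i\delta}\end{pmatrix}
\begin{pmatrix}L_{n-1}\\R_n\end{pmatrix},
\end{equation}
and the first and last vectors must be proportional to $(1,1)$.
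At $\delta=0$, the vector $(1,1)$ is an eigenvector of every factor, with an eigenvalue of modulus $e^{\kappa_n}$.
Every sequence therefore has exactly one $\pi$-mode, of the known product type~\cite{Fuda2018,Matsuzawa2021}:
\begin{equation}\label{eq:mode}
P_d\propto w_d+w_{d+1},\qquad w_j=e^{-2\kappa_\rW j-2\gamma(h_N-h_{N-j})}.
\end{equation}
A bulk with S density $\rho$ has
\begin{equation}\label{eq:xi}
1/\xi=\kappa_\rW+\gamma\rho .
\end{equation}
This gives $1.145$ for the alternating lattice and $1.347$ for the Fibonacci lattice [$\rho=(3-\sqrt5)/2$], close to the fitted values of Ref.~\citen{Iwase2026b}.

By Eq.~(\ref{eq:mode}), $P_{d+1}/P_d=r(1+r')/(1+r)$, where $r=r_{N-d}$ and $r'=r_{N-d-1}$.
This increases with both $r$ and $r'$, so
\begin{equation}\label{eq:ratio}
r_\rS\le P_{d+1}/P_d\le r_\rW ,
\end{equation}
with equality on the left only for two S coins.
No sequence, on any range of depths, thus decays with a length shorter than
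\begin{equation}\label{eq:ximin}
\xi_{\min}=1/\kappa_\rS\simeq0.701 .
\end{equation}
Since $P_d/r_\rS^{\,d}$ is nondecreasing, the sequence $\rS^N$ minimizes every tail probability and is the unique minimizer of $\mu_\mathrm{R}$, with $\mu_\mathrm{R}\simeq r_\rS/(1-r_\rS)\simeq0.0612$.
In the same way, every sequence has $\mu_\mathrm{R}<r_\rW/(1-r_\rW)<1.12$.
The two-block structure of Ref.~\citen{Iwase2026b}, a long S domain followed by WSS, has $\mu_\mathrm{R}\simeq0.069$.
Its fitted length $0.75$ is what Eq.~(\ref{eq:xi}) gives for one W coin in twelve sites.

Sequences ending in SSS were excluded in that study because a real-space winding number vanished for them.
Their $\pi$-mode is nevertheless protected.
The operators $\Gamma=S\sigma_x$ and $\sigma_xC$ are involutions with product $U$, so $\Gamma U\Gamma=U^{-1}$.
The action of $\Gamma$ exchanges $L_n$ with $R_{n+1}$ and leaves the mode unchanged.
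On a chain extending indefinitely to the left, the mode is normalizable and spans $\ker(U+1)$.
The symmetry index~\cite{Cedzich2018}, which is the trace of $\Gamma$ on this kernel, is therefore $1$ for every sequence.
It is shown below that the gap is never smaller than $0.1\pi$.
Topology hence excludes no sequence, and the effective constraints are the budget and the size of the gap.

To treat the gap, a Pr\"ufer phase~\cite{Simon2005} is introduced.
Starting from $(1,1)$, the vector in Eq.~(\ref{eq:T}) keeps the form $(\zeta,\bar\zeta)$.
Up to a real factor, one step rotates $\zeta$ by $\delta/2$, multiplies its real and imaginary parts by $1+s_n$ and $1-s_n$, and rotates it by $\delta/2$ again.
Its argument obeys
\begin{equation}\label{eq:phase}
\phi_n=G_n(\phi_{n-1})\equiv\frac\delta2+g_n\Bigl(\phi_{n-1}+\frac\delta2\Bigr),\quad\phi_0=0,
\end{equation}
where $g_n$ is the increasing map with $\tan g_n(\phi)=r_n\tan\phi$ that fixes all multiples of $\pi/2$.
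Eigenvalues occur exactly when $\phi_N\in\pi\mathbb Z$.
Since $\phi_N$ is odd and strictly increasing in $\delta$,
\begin{equation}\label{eq:crit}
\Delta_N\ge\delta\iff\phi_N\le\pi .
\end{equation}
Adding a site lowers $\Delta_N$, because $G_n(\pi)>\pi$ for $\delta>0$.
The bulk gap of an infinite sequence is defined as the limit $\Delta_\infty$ of the gaps of its first $N$ sites.

From now on $0<\delta<\pi/2$.
Put $\beta_n=\phi_n-\delta/2>0$, so that $\beta_{n+1}=g_{n+1}(\beta_n+\delta)$, and call the step $n$ confined if $\beta_n+\delta<\pi/2$.
The maps $g_n$ do not lower angles in $[\pi/2,\pi]$ and preserve $[\pi,\infty)$.
An unconfined step $n<N$ therefore implies
$\phi_N\ge\min\{\pi+\delta/2,\ \pi/2+(N-n-\frac12)\delta\}$.
Consequently,
\begin{equation}\label{eq:escape}
\Delta_N\ge\delta,\ \ N-n>\frac12+\frac{\pi}{2\delta}\ \Longrightarrow\ n\text{ is confined}.
\end{equation}
Conversely, a confined last step gives $\Delta_N>\delta$.
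Thus $\Delta_\infty\ge\delta$ if and only if all steps are confined.
Moreover, $g_\rS<g_\rW$ on $(0,\pi/2)$.
A confined orbit therefore remains confined if its initial angle is lowered or if any W is replaced by S.

For confined steps, set $y_n=\frac12\ln\tan\beta_n$ and $\tau=\tan\delta$.
Confinement means $y_n<y_c=-\frac12\ln\tau$, and the addition formula for the tangent gives
\begin{gather}
y_{n+1}=y_n+f(y_n)-\kappa_{n+1},\label{eq:y}\\
f(y)=\tfrac12\ln(1+\tau e^{-2y})-\tfrac12\ln(1-\tau e^{2y}).
\end{gather}
The function $f$ is strictly convex, increases with $\delta$, and satisfies $f'>-1$.
It is set to $+\infty$ for $y\ge y_c$.
Its definition is equivalent to $\sinh f=\tau\cosh(2y+f)$, where $2y+f$ increases through all real values.
Hence $\min f=\arsinh\tau$.
Taking $2y+f=\pm\gamma$ also shows that
\begin{equation}\label{eq:a}
f(a)=f(a+\gamma)=\arsinh(\tau\cosh\gamma),
\end{equation}
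where $a=-\frac12[\gamma+\arsinh(\tau\cosh\gamma)]$.

The key observation is that, in Eq.~(\ref{eq:y}), the choice of coin only shifts $y$ by $\gamma$.
All sequences can then be compared with the single map
\begin{equation}\label{eq:Phi}
\Phi(Y)=Y-\kappa_\rW+\min_{k\in\mathbb Z}f(Y-k\gamma).
\end{equation}
By convexity, the minimum is attained precisely when $Y-k\gamma\in[a,a+\gamma]$.
Thus $\Phi$ is continuous and strictly increasing in both $Y$ and $\delta$, and $\Phi(Y+\gamma)=\Phi(Y)+\gamma$.
It defines a circle homeomorphism, smooth except for a corner at $Y\equiv a\pmod\gamma$, where the slope drops from $1+f'(a+\gamma)$ to $1+f'(a)$.

The following standard facts are used~\cite{Katok1995,Herman1979}.
The rotation number
\begin{equation}
\varrho(\delta)=\lim_{n\to\infty}\frac{\Phi^n(Y)-Y}{n\gamma}
\end{equation}
exists, is independent of $Y$, and is continuous and nondecreasing in $\delta$.
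It satisfies $|\Phi^n(Y)-Y-n\gamma\varrho|<\gamma$.
It equals $p/q$ exactly when $D(Y)=\Phi^q(Y)-Y-p\gamma$ has a zero.
Finally, $\ln\Phi'$ has bounded variation, so by Denjoy's theorem for piecewise smooth maps~\cite{Herman1979}, $\Phi$ is topologically conjugate to a rotation when $\varrho$ is irrational.

For $0\le\rho\le1$, define
\begin{equation}
\Delta^*(\rho)=\max\{\delta:\varrho(\delta)=\rho\}.
\end{equation}
The formula for $\min f$ gives $\Delta^*(0)=\arcsin s_\rW=0.1\pi$ and $\Delta^*(1)=\arcsin s_\rS=0.35\pi$, and all intermediate densities occur by continuity.
A sequence is called balanced, with density $\rho$, if
\begin{equation}\label{eq:bal}
h_n=\lfloor n\rho+\varphi\rfloor\quad\text{for some }\varphi\in[0,1).
\end{equation}
These are the mechanical words, which are periodic for rational $\rho$ and Sturmian otherwise~\cite{Lothaire2002}.
The main result is as follows.

\textit{Every infinite sequence with $\liminf h_n/n=\rho$ satisfies}
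\begin{equation}\label{eq:main}
\Delta_\infty\le\Delta^*(\rho).
\end{equation}
\textit{Equality holds for the balanced sequences.
A uniformly recurrent sequence of density $\rho$ attains equality only if it has the same finite patterns as they do.}
Here, uniformly recurrent means that each finite pattern reappears with bounded spacing, as in periodic and primitive substitution sequences.

To prove the bound, put $Y_n=y_n+\gamma h_n$.
Equation~(\ref{eq:y}) gives
\begin{equation}\label{eq:comp}
Y_{n+1}=Y_n-\kappa_\rW+f(Y_n-\gamma h_n)\ge\Phi(Y_n),
\end{equation}
with equality exactly when $y_n\in[a,a+\gamma]$.
Hence $Y_n\ge\Phi^{n-1}(Y_1)$, where $Y_1=\frac12\ln\tan(\delta/2)-\kappa_\rW$ for either first coin.
If the steps $1,\dots,n$ are confined, then $y_n<y_c$, and so
\begin{equation}\label{eq:count}
h_n>(n-1)\varrho(\delta)-1-\frac{\kappa_\rW+\frac12\ln(\cot\delta\cot\frac\delta2)}{\gamma}.
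\end{equation}
For $\delta\le\Delta_\infty$ this holds for all $n$, whence $\varrho(\delta)\le\rho$.
This proves Eq.~(\ref{eq:main}).

To treat equality, fix $\delta=\Delta^*(\rho)$.
There is a continuous, strictly increasing function $H$ with $H(a)=0$ and
\begin{equation}\label{eq:H}
H(Y+\gamma)=H(Y)+1,\quad H(\Phi(Y))\ge H(Y)+\rho .
\end{equation}
For irrational $\rho$, take the Denjoy conjugacy, for which equality holds everywhere.
For $\rho=p/q$ in lowest terms, the function $D$ has a zero.
It is nowhere negative, since otherwise a zero would persist at a slightly larger $\delta$.
Take $H=(q\gamma)^{-1}\sum_{k=0}^{q-1}\Phi^k+\text{const}$.
Then $H(\Phi(Y))-H(Y)=\rho+D(Y)/q\gamma$, so equality holds exactly on the zeros of $D$, which form a $\Phi$-invariant set.

Now choose an orbit $Y_n=\Phi^n(Y_0)$ on which equality holds, with $\varphi=H(Y_0)\in[0,1)$.
Set $h_n=\lfloor H(Y_n)\rfloor=\lfloor n\rho+\varphi\rfloor$.
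Then $y_n=Y_n-\gamma h_n$ lies in $[a,a+\gamma)$ for all $n\ge0$, and it is a confined solution of Eq.~(\ref{eq:y}) for this balanced sequence.
Its angle at the first site is $g_1(\beta_0+\delta)$ with $\beta_0>0$, which exceeds the physical value $g_1(\delta/2)$.
The physical orbit is therefore confined as well, and $\Delta_\infty=\Delta^*(\rho)$.
For irrational $\rho$, every $\varphi$ arises in this way.
For rational $\rho$, all values of $\varphi$ give shifts of one periodic sequence, which are covered by starting later on the orbit.
The case $\rho=0$, followed by replacements of W by S, shows that every sequence has a gap of at least $0.1\pi$.

For uniqueness, let a uniformly recurrent sequence of density $\rho$ attain equality.
Its $y_n$ stay in a compact subset of $(-\infty,y_c)$, because $y+f(y)$ is bounded below and diverges at $y_c$.
By Eqs.~(\ref{eq:comp}) and (\ref{eq:H}),
\begin{equation}
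e_n=H(Y_{n+1})-H(Y_n)-\rho\ge0 ,
\end{equation}
and $e_n$ is a continuous function of $y_n$.
The sum $\sum_{n<M}e_n$ equals $h_M-M\rho+O(1)=o(M)$.
For every $\ell$, there is thus a window of length $\ell$ on which $\sum e_n<1/\ell$.
A convergent subsequence of these windows yields an infinite sequence whose patterns all occur in the original one, with a solution on which $e_n\equiv0$.
For this solution, $y_n\in[a,a+\gamma]$ and $H(Y_n)=n\rho+\varphi$ for some real $\varphi$.
Hence $h_n=\lfloor n\rho+\varphi\rfloor$ unless $Y_n$ lies at the corner.
For irrational $\rho$, this exception occurs at most once.
For rational $\rho$, it never occurs: each $Y_n$ minimizes $D$, whereas the chain rule shows that the slope of $D$ drops at the corner.
A tail of the limiting sequence is therefore balanced.
By uniform recurrence, this tail contains every pattern of the original sequence, which completes the proof.

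\begin{table}[t]
\caption{\label{tab:front}Points on the optimal boundary between the bulk localization length and the gap.}
\begin{center}
\begin{tabular}{cccc}
\hline
$\rho$ & Period & $\xi$ & $\Delta^*(\rho)/\pi$\\
\hline
$0$ & W & $3.130$ & $0.100$\\
$1/3$ & WWS & $1.452$ & $0.181$\\
$1/2$ & WS & $1.145$ & $0.225$\\
$2/3$ & WSS & $0.945$ & $0.255$\\
$1$ & S & $0.701$ & $0.350$\\
\hline
\end{tabular}
\end{center}
\end{table}

Equations~(\ref{eq:xi}) and (\ref{eq:main}) give the largest gap at every bulk localization length.
The Fibonacci sequence is Sturmian~\cite{Lothaire2002}, so no rearrangement of its coins at the same density widens its bulk gap.
For a periodic sequence, $\phi_n$ stays below $\pi$ exactly when the composition of the $G_n$ over one period has a fixed point.
Thus $\Delta_\infty$ is the usual band edge, the smallest $\delta>0$ at which the transfer matrix of one period has trace $\pm2$.
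For periods two and three, the conditions are
\begin{gather}
\cos2\delta+s_1s_2=|c_1c_2|,\\
\cos3\delta+(s_1s_2+s_2s_3+s_3s_1)\cos\delta=|c_1c_2c_3|,
\end{gather}
which give Table~\ref{tab:front}.

The optimal gap jumps at every rational density in $(0,1]$.
Indeed, at $\delta=\Delta^*(p/q)$ the corner prevents $D$ from vanishing identically, so $D$ still has a zero at slightly smaller $\delta$.
For example, $\varrho=1$ is reached as soon as $f(a)=\kappa_\rS$.
By Eq.~(\ref{eq:a}), any positive density of W coins, however small, then forces
\begin{equation}
\Delta_\infty<\arctan\frac{\sinh\kappa_\rS}{\cosh\gamma}\simeq0.275\pi .
\end{equation}

Next, the finite chain is designed.
Let $0.1\pi\le\delta\le0.35\pi$ and $\rho=\varrho(\delta)$; a smaller $\delta$ imposes no restriction.
If $\Delta_N\ge\delta$, all steps $n\le N-6$ are confined by Eq.~(\ref{eq:escape}).
The last term of Eq.~(\ref{eq:count}) decreases with $\delta$ and is less than $1.63$ at $\delta=0.1\pi$.
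Hence $h_n>n\rho-4$, and
\begin{equation}\label{eq:three}
h_n\ge\lfloor n\rho\rfloor-3\qquad(0\le n\le N-6).
\end{equation}
In particular, no admissible sequence exists for $m\le N\rho-10$.
For $\lfloor N\rho\rfloor\le m<N$, consider the sequence
\begin{equation}\label{eq:design}
h_n^*=\max\{\lfloor n\rho\rfloor,\ n-N+m\}.
\end{equation}
It has exactly $m$ strong coins.
It consists of a balanced bulk followed by one S block of length
\begin{equation}
k=N-1-\Bigl\lfloor\frac{N-m-1}{1-\rho}\Bigr\rfloor\approx\frac{m-N\rho}{1-\rho}.
\end{equation}
It arises from a balanced sequence by replacing W by S, so its gap exceeds $\Delta^*(\rho)\ge\delta$.

By Eq.~(\ref{eq:three}), the last $j\ge6$ sites of any admissible sequence contain at most $\min\{j,\,m-\lfloor(N-j)\rho\rfloor+3\}$ strong coins.
The design (\ref{eq:design}) has $\min\{j,\,m-\lfloor(N-j)\rho\rfloor\}$ there.
In terms of the profile (\ref{eq:mode}), \textit{every admissible sequence satisfies}
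\begin{equation}\label{eq:univ}
w_j\ge w_j^*\ \ (j\le k),\qquad w_j\ge e^{-6\gamma}w_j^*\ \ (j\ge6).
\end{equation}
One explicit structure thus attains $\xi_{\min}$ throughout its cap and the best decay exponent at all greater depths.
The loss of at most three coins is independent of $N$, $m$, and $\delta$.

The minimizer of $\mu_\mathrm{R}$ can also be found without any loss, because $\mu_\mathrm{R}$ orders sequences lexicographically from the edge.
Suppose that A and B agree on their last $j-1$ sites, with $j\ge2$, and that the preceding coin is S in A and W in B.
Put $\mu=\mu_\mathrm{R}(\mathrm A)$ and write
\begin{equation}
\sum_{d=0}^{N-1}(d-\mu)(w_d+w_{d+1})=\sum_{i=0}^Nb_iw_i ,
\end{equation}
where $b_i=2i-1-2\mu$ for $0<i<N$ and $b_N=N-1-\mu>0$.
This sum vanishes for A, and $\mu_\mathrm{R}(\mathrm B)>\mu$ exactly when it is positive for B.
The case $j=N$ is immediate.
For $j<N$, the bound $\mu<1.12$ gives $b_j>0.76$ and $0<b_{j+l}\le b_j+2l$.
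Therefore
\begin{align}
\sum_ib_i\frac{w_i^\mathrm{B}-w_i^\mathrm{A}}{w_{j-1}}
&\ge b_jr_\rW-r_\rS\sum_{l\ge0}(b_j+2l)r_\rW^{\,l}\nonumber\\
&>0.40\,b_j-0.28>0 .
\end{align}
Once the last coin is fixed, the best sequence is thus obtained by moving inward and choosing S whenever an admissible completion exists.

The existence of a completion can be decided exactly.
Let $V_n(l)$ be the smallest $\phi_n$ reachable with at most $l$ strong coins.
Since $G_\rW$ and $G_\rS$ are increasing,
\begin{equation}\label{eq:dp}
V_n(l)=\min\{G_\rW(V_{n-1}(l)),\ G_\rS(V_{n-1}(l-1))\},
\end{equation}
with $V_0(l)=0$ for $l\ge0$ and $V_n(l)=\infty$ for $l<0$.
By Eq.~(\ref{eq:crit}), a choice of the coins $n+1,\dots,N$ that uses $l$ strong coins has an admissible completion if and only if
\begin{equation}
V_n(m-l)\le G_{n+1}^{-1}\circ\cdots\circ G_N^{-1}(\pi).
\end{equation}
The table $V$ requires $O(N^2)$ evaluations of elementary functions.
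One inward sweep for each choice of the last coin gives at most two candidates, and \textit{the better candidate is the global minimizer of $\mu_\mathrm{R}$ for the given $N$, $m$, and $\delta$.}
The same sweep handles a prescribed termination, such as the WSS adopted in Ref.~\citen{Iwase2026b}.

The use of resources can now be compared at $N=233$.
With the $89$ strong coins of the Fibonacci lattice and $\rho=1/3$, Eq.~(\ref{eq:design}) gives
\begin{equation}
(\mathrm{WWS})^{71}\,\mathrm{WW}\,\rS^{18},\qquad\Delta_N>0.18\pi .
\end{equation}
To retain the full bulk gap of the alternating lattice, $123$ strong coins suffice, at most seven more than that lattice uses:
\begin{equation}
(\mathrm{WS})^{109}\,\rW\,\rS^{14},\qquad\Delta_N>0.225\pi .
\end{equation}
In both cases $\xi=\xi_{\min}$ down to $P_{13}\le r_\rS^{13}<10^{-16}$.
By Eq.~(\ref{eq:ratio}), $\mu_\mathrm{R}$ lies within $10^{-14}$ of its unconstrained minimum.
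The level $10^{-15}$ is passed inside a single S block, whereas the periodic, Fibonacci, and generated sequences of Ref.~\citen{Iwase2026b} needed about $10$, $9$, and $5$ blocks.

Balanced sequences are known to solve other extremal problems.
They appear as lattice-gas ground states~\cite{Hubbard1978}, in ergodic optimization~\cite{Bousch2000}, in the placement of drifts that maximizes the speed of a random walk~\cite{Procaccia2012,Lampert2013}, and in threshold policies for Kalman filters~\cite{Dance2019}.
The closest earlier result is the theorem of J{\o}rgensen and Smith and its extension by Gao, by which balanced words maximize the trace of products of suitable pairs of matrices~\cite{Jorgensen1990,Gao2025}.
It requires both matrices to be hyperbolic or parabolic, whereas the W matrix is elliptic for all $0.1\pi<\delta<\pi/2$.
Bounding orbits by a monotone circle map is a familiar device~\cite{Boyland1986}, and spectral jumps at rational densities are known in the Kohmoto model~\cite{Bellissard1991,Beckus2024}.
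The contribution here is the envelope (\ref{eq:Phi}), the sharp gap bound that it yields, and the resulting optimal designs.
Coins with opposite signs of $\sin\theta$, and alphabets of more than two coins, are not covered.

In summary, the confinement of the $\pi$-mode in a binary quantum walk has been optimized over all coin sequences.
The shortest localization length is $0.701$, and no topological restriction prevents it from being reached.
A prescribed gap costs a minimum density of strong coins, given exactly by a rotation number, and this minimum is achieved by a balanced arrangement.
Placing all remaining strong coins in one block at the edge gives the best decay at every depth, up to a bounded number of coins.
This establishes the combination of an engineered edge with a quasiperiodic or periodic bulk, suggested in Ref.~\citen{Iwase2026b}, as a provable design rule.

\begin{thebibliography}{99}
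\bibitem{HasanKane2010} M. Z. Hasan and C. L. Kane, Rev. Mod. Phys. \textbf{82}, 3045 (2010).
\bibitem{Kitagawa2010} T. Kitagawa, M. S. Rudner, E. Berg, and E. Demler, Phys. Rev. A \textbf{82}, 033429 (2010).
\bibitem{Asboth2012} J. K. Asb\'oth, Phys. Rev. B \textbf{86}, 195414 (2012).
\bibitem{Cedzich2018} C. Cedzich, T. Geib, F. A. Gr\"unbaum, C. Stahl, L. Vel\'azquez, A. H. Werner, and R. F. Werner, Ann. Henri Poincar\'e \textbf{19}, 325 (2018).
\bibitem{Fuda2018} T. Fuda, D. Funakawa, and A. Suzuki, arXiv:1804.05127.
\bibitem{Matsuzawa2021} Y. Matsuzawa, M. Seki, and Y. Tanaka, arXiv:2105.06147.
\bibitem{Iwase2026a} F. Iwase, arXiv:2601.21332.
\bibitem{Iwase2026b} F. Iwase, arXiv:2603.29821.
\bibitem{Simon2005} B. Simon, \textit{Orthogonal Polynomials on the Unit Circle} (American Mathematical Society, 2005).
\bibitem{Katok1995} A. Katok and B. Hasselblatt, \textit{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995), Chaps. 11 and 12.
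\bibitem{Herman1979} M. R. Herman, Publ. Math. IH\'ES \textbf{49}, 5 (1979), Chaps. II, III, and VI.
\bibitem{Lothaire2002} M. Lothaire, \textit{Algebraic Combinatorics on Words} (Cambridge University Press, 2002), Chap. 2.
\bibitem{Hubbard1978} J. Hubbard, Phys. Rev. B \textbf{17}, 494 (1978).
\bibitem{Bousch2000} T. Bousch, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{36}, 489 (2000).
\bibitem{Procaccia2012} E. B. Procaccia and R. Rosenthal, arXiv:1109.0832.
\bibitem{Lampert2013} A. Lampert and A. Shapira, arXiv:1210.6846.
\bibitem{Dance2019} C. R. Dance and T. Silander, arXiv:1703.10010.
\bibitem{Jorgensen1990} T. J{\o}rgensen and K. Smith, Duke Math. J. \textbf{61}, 1 (1990).
\bibitem{Gao2025} R. Gao, arXiv:2512.07340.
\bibitem{Boyland1986} P. L. Boyland, Commun. Math. Phys. \textbf{106}, 353 (1986).
\bibitem{Bellissard1991} J. Bellissard, B. Iochum, and D. Testard, Commun. Math. Phys. \textbf{141}, 353 (1991).
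\bibitem{Beckus2024} S. Beckus, J. Bellissard, and Y. Thomas, arXiv:2410.17722.
\end{thebibliography}

\end{document}
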